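\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\II}{\mathrm{II}_1}
\newcommand{\E}{E_N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the Carpenter property]%
{A short proof of the Carpenter property\\for subfactors of uniform infinite index}
\author{Claude}
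\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bisch and C\'aceres proved that, for a subfactor $N\subset M$ of uniform
infinite index, the conditional expectation $E_N$ maps the projections of
$M$ onto the positive contractions of $N$. We give a short, self-contained
proof. The positive contractions with a prescribed expectation form a
weakly compact subset of $L^2(M)$. Such a set has a point at which weak
convergence implies norm convergence, and we show that this point is a
projection. The same argument proves the Carpenter theorem for masas.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $N$ be a von Neumann subalgebra of a $\II$ factor $M$, with
trace-preserving conditional expectation $\E$. Which elements of $N$ are
expectations of projections of $M$? The question goes back to Popa
\cite[\S7]{Popa89}. The inclusion is said to have the \emph{Carpenter
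property} when all positive contractions of $N$ occur. The scalars that
occur form Popa's \emph{relative dimension set} $\Lambda(M,N)$.

For a maximal abelian subalgebra (masa), this is Kadison's Carpenter
problem \cite{Kadison02}. Special cases were treated in \cite{DFHS12},
and the general case in \cite[Thm.~5.7]{Ravichandran}. For a subfactor of
finite index, the Pimsner--Popa inequality \cite{PP86} rules out small
positive scalars. Under the assumption of uniform infinite index, Popa
obtained the Carpenter property for the ultrapower inclusion
\cite[\S3.6]{Popa19}, and Bisch and C\'aceres recently obtained it for
$N\subset M$ itself \cite{BC26}.

The proof in \cite{BC26} builds a Cauchy sequence of projections. Each
step combines an estimate derived from Sion's minimax theorem with Jeong's
flattening theorem for completely positive maps
\cite[Cor.~1.3]{Jeong26}, whose weak mixing hypothesis has to be verified
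on all corners of $M$. This handles targets bounded away from $0$ and $1$.
A general target is then cut into infinitely many pieces, which requires
control of the index under compression. We give a direct proof that needs
none of these steps.

\subsection*{Main result}
\begin{mainthm}[{Bisch--C\'aceres \cite{BC26}}]\label{thm:A}
Suppose that the inclusion of $\II$ factors $N\subset M$ has uniform
infinite index (Definition~\ref{def:uniform}), as is the case when it is
irreducible of infinite index. Then each $b\in N$ with $0\le b\le1$ equals
$\E(p)$ for some projection $p\in M$. Consequently $\Lambda(M,N)=[0,1]$.
\end{mainthm}

As in \cite{BC26}, the factors need not be separable. Beyond textbook
facts on von Neumann algebras and the basic construction, we use only
Baire's category theorem.

\subsection*{Strategy of the proof}
We look for the projection in the weakly compact set
\begin{equation}\label{eq:fibre}
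 K_b=\{x\in M:0\le x\le1,\ \E(x)=b\}\subset L^2(M).
\end{equation}
By Baire's theorem there is an $x\in K_b$ such that every net in $K_b$
converging weakly to $x$ converges in $\norm{\cdot}_2$. If $y=x-x^2$ is
nonzero, there is room to add to $x$ a term $ywy$, for any self-adjoint
contraction $w$, and stay between $0$ and $1$. Uniform infinite index
supplies such terms that have small expectation and tend to $0$ weakly,
but not in $\norm{\cdot}_2$. An explicit formula moves the perturbed
elements back into $K_b$, and this contradicts the choice of $x$.

The ingredients have the following sources. Perturbing a non-projection
inside $K_b$ is the idea of Lindenstrauss's proof of Lyapunov's theorem
\cite{Lindenstrauss66}, used for masas in \cite[Lemma~2.1]{DFHS12}. There
$x$ is an extreme point and the perturbation must have expectation exactly
zero. Working at a point of continuity is the Baire category method for
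differential inclusions, as in \cite{DLS09}; see also \cite{MN18} for a
category proof of Lyapunov's theorem. The idea of correcting an
approximate lift to an element of $K_b$ comes from
\cite[Lemma~3.1]{BC26}. Our formula for doing so adapts a device of Datta
and Renner \cite{DR09} from quantum information theory.
Lemma~\ref{lem:net} is due to Popa, and Lemma~\ref{lem:baire} is
classical; both are proved here.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and turns the index hypothesis
into a net of unitaries. Section~\ref{sec:correction} contains the
correction formula, and Section~\ref{sec:lifting} proves
Theorem~\ref{thm:A}. Section~\ref{sec:final} is not needed for the proof.
It treats other subalgebras, and it shows that extreme points cannot
replace points of continuity, answering a question in
\cite[Rem.~8.2]{BC26}.

\section{Preliminaries}\label{sec:prelim}

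\subsection{Conventions}
The trace of $M$ is $\tau$, and $\norm z_1=\tau(\abs z)$,
$\norm z_2=\tau(z^*z)^{1/2}$, so that $\norm z_1\le\norm z_2$. We regard
$M$ as a subspace of $L^2(M)$, and \emph{weak} refers to the weak topology
of this Hilbert space. On subsets of $M$ that are bounded in operator norm
it agrees with the weak-* topology, and there $z_i\to0$ weakly means that
$\tau(rz_i)\to0$ for all $r\in M$.

A $\II$ factor is algebraically simple: for $0\ne y\in M_+$ there are
finitely many $r_j,s_j\in M$ with
\begin{equation}\label{eq:simple}
 \sum_js_jyr_j=1 .
\end{equation}
Indeed, for small $t>0$ the projection $e=\one_{[t,\infty)}(y)$ is nonzero
and lies in $yM$. The identity is a finite sum of projections of trace at
most $\tau(e)$, and each of these has the form $vev^*$ with $v\in M$.

\subsection{The basic construction}
We recall some standard facts from \cite{Jones83} and
\cite[\S9.4]{AP}. Write $J$ for the canonical conjugation of $L^2(M)$ and
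$e_N$ for the projection onto $L^2(N)$, so that $e_Nze_N=\E(z)e_N$ for
$z\in M$. The algebra $B=\langle M,e_N\rangle=(JNJ)'$ satisfies
$M'\cap B=J(N'\cap M)J$. Its canonical faithful normal semifinite trace
satisfies $\Tr(re_Ns)=\tau(rs)$ for $r,s\in M$, and assigns to a
projection the dimension $\dim_N$ of its range as a right $N$-module. The
index of a subfactor is $[M:N]=\dim_NL^2(M)$.

\subsection{Uniform infinite index}
\begin{definition}\label{def:uniform}
A subfactor $N\subset M$ has \emph{uniform infinite index} when
$[pMp:Np]=\infty$ for all nonzero projections $p\in N'\cap M$.
\end{definition}

The hypothesis enters only through the next lemma. It is a case of Popa's
intertwining criterion \cite[Thm.~2.1 and Cor.~2.3]{Popa06}, and we give
his averaging argument.

\begin{lemma}[Popa]\label{lem:net}
If $N\subset M$ has uniform infinite index, there is a net of unitaries
$u_i\in M$ with
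\begin{equation}\label{eq:net}
 \norm{\E(ru_is)}_2\longrightarrow0\qquad(r,s\in M).
\end{equation}
\end{lemma}
\begin{proof}
For a finite set $F\subset M$, put $T=\sum_{r\in F}re_Nr^*$. For every
unitary $u\in M$,
\[
 \Tr(TuTu^*)=\sum_{r,s\in F}\norm{\E(r^*us)}_2^2 .
\]
It suffices to make this smaller than a given $\varepsilon>0$, since the
net can then be indexed by the pairs $(F,\varepsilon)$. Suppose it is at
least $\varepsilon$ for all $u$. Let $S\ge0$ be the element of least norm
in the closed convex hull of the operators $uTu^*$ in $L^2(B,\Tr)$. Then
$\Tr(TS)\ge\varepsilon$, so $S\ne0$, and $uSu^*=S$ for all $u$ by
uniqueness. For small $t>0$, the spectral projection
$\one_{[t,\infty)}(S)$ is therefore a nonzero projection of finite trace
in $M'\cap B$. Write it as $JpJ$ with $p\in N'\cap M$. Then
\[
 [pMp:Np]=\dim_N\bigl(pL^2(M)p\bigr)\le\dim_N\bigl(L^2(M)p\bigr)
 =\Tr(JpJ)<\infty,
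\]
contrary to the hypothesis.
\end{proof}

\section{An explicit correction estimate}\label{sec:correction}

We show that a positive contraction whose expectation is close to $b$ is
close to the set $K_b$ of \eqref{eq:fibre}. We first shrink it so that its
expectation lies below $b$, and then shrink its complement to reach $b$
exactly. Here $N$ can be any unital von Neumann subalgebra of $M$.

\begin{lemma}[Correction]\label{lem:correction}
For positive contractions $x\in M$ and $b\in N$, there is $x'\in K_b$ with
\[
 \norm{x-x'}_2\le4\norm{\E(x)-b}_1^{1/2}.
\]
\end{lemma}
\begin{proof}
\emph{Shrinking.} Let $0\le n\le m$ in $N$. The map
$m^{1/2}\xi\mapsto n^{1/2}\xi$, extended by $0$ on $\ker m$, defines a
contraction $c\in N$ with $cm^{1/2}=n^{1/2}$. If $z\in M$ is a positive
contraction with $\E(z)\le m$, then also $\E(z^2)\le m$, so
\begin{align*}
 \norm{(1-c)z}_2^2&=\tau\bigl((1-c)\E(z^2)(1-c)^*\bigr)\\
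 &\le\norm{(1-c)m^{1/2}}_2^2=\norm{m^{1/2}-n^{1/2}}_2^2\le\tau(m-n).
\end{align*}
The last step, an easy case of the Powers--St{\o}rmer inequality, holds
because $m^{1/2}\ge n^{1/2}$ gives $\tau(m^{1/2}n^{1/2})\ge\tau(n)$. Since
$z-czc^*=(1-c)z+cz(1-c)^*$, we have
\begin{equation}\label{eq:shrink}
 cmc^*=n,\qquad 0\le czc^*\le1,\qquad
 \norm{z-czc^*}_2\le2\tau(m-n)^{1/2}.
\end{equation}

\emph{Shrinking twice.} Put $a=\E(x)$, $\delta=\norm{a-b}_1$ and
$m=b+(a-b)_+=a+(a-b)_-$. Both $m-a$ and $m-b$ are positive and have trace
at most $\delta$. Applying \eqref{eq:shrink} to $z=x$ and the pair
$b\le m$, we get a positive contraction $x_1=cxc^*$ with
$\norm{x-x_1}_2\le2\delta^{1/2}$. Moreover
\[
 b-\E(x_1)=c(m-a)c^*
\]
is positive and has trace at most $\delta$. So we may apply
\eqref{eq:shrink} again, to $z=1-x_1$ and the pair $1-b\le\E(1-x_1)$. This
gives a positive contraction $x_2=d(1-x_1)d^*$, where $d\in N$, with
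$\E(x_2)=1-b$ and $\norm{1-x_1-x_2}_2\le2\delta^{1/2}$. Take $x'=1-x_2$.
\end{proof}

\section{Points of continuity and exact lifting}\label{sec:lifting}

Let $K$ be a subset of a Hilbert space. Call $x\in K$ a \emph{point of
continuity} of $K$ if every net in $K$ that converges weakly to $x$
converges to $x$ in norm.

\begin{lemma}\label{lem:baire}
Every nonempty weakly compact subset $K$ of a Hilbert space has a point of
continuity.
\end{lemma}
\begin{proof}
Give $K$ the weak topology. The sets $C_t=\{\xi\in K:\norm\xi\le t\}$, for
rational $t>0$, are closed, so their boundaries in $K$ are nowhere dense.
By Baire's theorem for compact Hausdorff spaces, some $x\in K$ lies in
none of these boundaries. Thus $C_t$ is a neighborhood of $x$ whenever
$t>\norm x$. If $x_i\to x$ weakly in $K$, it follows that
$\limsup_i\norm{x_i}\le\norm x$, and so
$\norm{x_i-x}^2=\norm{x_i}^2-2\operatorname{Re}\langle x_i,x\rangle
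+\norm x^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The set $K_b$ contains $b$, and it is weakly compact because $\E$ is
normal. Let $x$ be a point of continuity of $K_b$, and put $y=x-x^2\ge0$.
We show that $y=0$.

Let $(u_i)$ be the net of Lemma~\ref{lem:net}. It tends weakly to $0$,
since $\abs{\tau(ru_i)}\le\norm{\E(ru_i)}_2$ for $r\in M$. Fix
contractions $r,s\in M$, and let $h_i$ be the real part of $yru_isy$. Then
$h_i\to0$ weakly, and $\norm{\E(h_i)}_2\to0$ by \eqref{eq:net}. Also
$\pm h_i\le y^2\le y$, while $y\le x$ and $y\le1-x$. Hence $x+h_i$ is a
positive contraction, with expectation $b+\E(h_i)$.
Lemma~\ref{lem:correction} gives $x_i\in K_b$ with
\[
 \norm{x_i-(x+h_i)}_2\le4\norm{\E(h_i)}_1^{1/2}\longrightarrow0 .
\]
So $x_i\to x$ weakly. By the choice of $x$ we get $\norm{x_i-x}_2\to0$,
and therefore $\norm{h_i}_2\to0$. The same argument applies to the
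imaginary part, and after rescaling $r$ and $s$ we conclude that
\[
 \norm{yru_isy}_2\longrightarrow0\qquad(r,s\in M).
\]
If $y\ne0$, then \eqref{eq:simple} gives
\[
 1=\norm{u_i}_2=\Bigl\lVert\sum_{j,k}s_j\,(yr_ju_is_ky)\,r_k\Bigr\rVert_2
 \longrightarrow0,
\]
which is absurd. Thus $x$ is a projection with $\E(x)=b$. The choice
$b=\alpha1$, $0\le\alpha\le1$, gives $\Lambda(M,N)=[0,1]$.
\end{proof}

\section{Further remarks}\label{sec:final}

\begin{remark}[Other subalgebras]\label{rem:general}
After Lemma~\ref{lem:net}, we never used that $N$ is a factor. So the
Carpenter property holds for every unital von Neumann subalgebra $N$ of a
$\II$ factor $M$ that admits a net as in \eqref{eq:net}. The proof of
Lemma~\ref{lem:net} produces such a net whenever $M'\cap B$ has no nonzero
projection of finite trace, which is Popa's condition $M\nprec_MN$.

This covers all abelian $N$. In that case $B$ is of type I, so a nonzero
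projection $Q\in M'\cap B$ of finite trace would embed $M$ unitally in the
finite type I algebra $QBQ$. That algebra has a unital finite-dimensional
representation, and $M$ has none. We thus recover the Carpenter theorem
for masas, which is contained in \cite[Thm.~5.7]{Ravichandran}.
\end{remark}

One might hope to replace Lemma~\ref{lem:baire} by the Krein--Milman
theorem. As explained in \cite[Rem.~8.2]{BC26}, the extreme points of all
the sets $K_b$ are projections exactly when $\E$ is injective on no
nonzero corner $eMe$. Whether uniform infinite index implies this is left
open there. It does not.

\begin{example}[An expectation that is injective on a corner]
\label{ex:injective}
Let $R=\overline\bigotimes_{k\ge1}M_2(\C)$, and let $P$ and $D$ be the
subfactors generated by the even and the odd positions. Put $N=M_6(P)$ and
$M=M_6(R)=N\mathbin{\overline\otimes}D$. For a nonzero projection $p$ in
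$N'\cap M=D$, the inclusion $Np\subset pMp$ is
$N\subset N\mathbin{\overline\otimes}pDp$. So $N\subset M$ has uniform
infinite index.

Let $a_k,v_k\in P$ be anticommuting self-adjoint unitaries in position
$2k$. Choose contractions $z_k$, supported in the first $2k-1$ positions,
so that each finite tensor product of matrix units equals $z_k$ for
infinitely many $k$. Put $t_k=2^{-3^k}$, so that
$\sum_{j>k}t_j\le2t_k^3$, and define
\[
 X=\sum_jt_jv_ja_j,\qquad X_k=\sum_{j<k}t_jv_ja_j,\qquad
 Y=\sum_jt_jv_jz_j,\qquad Z=\sum_jt_jX_jv_jz_j .
\]
The element $a_k$ commutes with $z_k$, with $X_k$, and with all terms of
index $j<k$. Hence, up to errors $O(t_k^3)$ in operator norm,
\[
 [a_k,Y]\approx2t_ka_kv_kz_k,\qquad
 [a_k,Z]\approx2t_kX_ka_kv_kz_k,\qquad X-X_k\approx t_kv_ka_k .
\]
It follows that
\[
 X[a_k,Y]-[a_k,Z]=2t_k^2z_k+O(t_k^3).
\]
Let $w=(f_1,\dots,f_6)$ be the row $(1,X,XY,Z,Y^*,Z^*)$. The left side
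above belongs to the linear space $V=\sum_{j,l}f_lPf_j^*$. Dividing by
$2t_k^2$, we see that the closure of $V$ contains every finite tensor
product of matrix units. So $V$ is dense in $L^2(R)$.

Since $ww^*\ge1$, the formula $e=w^*(ww^*)^{-1}w$ defines a nonzero
projection in $M$, and every element of $eMe$ has the form $w^*zw$ with
$z\in R$. If $\E(w^*zw)=0$, then $E_P(f_j^*zf_l)=0$ for all $j,l$. This
says that $\tau(zV)=\{0\}$, so $z=0$. Thus $\E$ is injective on $eMe$. In
particular $e/2$ is an extreme point of $K_{\E(e)/2}$ that is not a
projection, because two positive elements with average $e/2$ must lie in
$eMe$.
\end{example}

\end{document}
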